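# Non-topological Chern–Simons vortices exist for every flux above 8π(N+1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choe, Kim and Lin proved that the planar self-dual Chern–Simons–Higgs equation with $N$ arbitrary vortex points has a non-topological solution for every flux parameter $\beta>8\pi(N+1)$, except possibly for $\beta=8\pi Nk/(k-1)$, $k=2,\dots,N$. We prove existence at all these remaining values. We also show that a priori bounds fail near each of them, for every vortex configuration. The proof uses Pohozaev identities to show that blow-up solutions are determined by two parameters. A planar index inequality then gives the sign of their total degree.

## 1. Introduction

Let $p_1,\dots,p_\ell\in\mathbb R^2$, let $\alpha_j>0$, and put $N=\sum\alpha_j$. We study

$$
\Delta u+e^u(1-e^u)=4\pi\sum_j\alpha_j\delta_{p_j}\ \text{ in }\mathbb R^2,\qquad
\lim_{|x|\to\infty}u=-\infty,\qquad \int_{\mathbb R^2}e^u(1-e^u)=\beta. \tag{1.1}
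$$

For integer $\alpha_j$, the solutions are the non-topological vortices of the Chern–Simons–Higgs model [HKP, JW], with magnetic flux $\beta/2$. The coupling constant has been removed by scaling. A long-standing problem, stated in [CKL], asks whether (1.1) is solvable for every configuration of vortex points and every $\beta>8\pi(N+1)$.

**Previous results.**

- If all the $p_j$ coincide, the condition $\beta>8\pi(N+1)$ is necessary, and a radial solution exists for every such $\beta$ [SY, CHMY, CFL].
- Chae and Imanuvilov [CI] constructed solutions for arbitrary configurations with $\beta$ near $8\pi(N+1)$. Chan, Fu and Lin [CFL] constructed solutions with large flux for special configurations.
- The best general result is due to Choe, Kim and Lin [CKL]. For integer weights and arbitrary points, they proved existence for every $\beta>8\pi(N+1)$ other than the *exceptional values*

$$
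\beta_k=\frac{8\pi Nk}{k-1},\qquad k\in\mathbb N,\quad 2\le k<N+1 .
$$

At $\beta_k$, solutions may split into $k$ bubbles that escape to infinity at the vertices of a regular polygon. To my knowledge, existence at these values has remained open for general configurations, even for two unit vortices, where $\beta_2=32\pi$. Lee and Zhang [LZ] recently studied related polygonal clusters on closed surfaces, and constructed them under conditions on the curvature or the Green function.

**New results.**

**Theorem 1.** *For all points $p_j$, all weights $\alpha_j>0$ and every $\beta>8\pi(N+1)$, problem (1.1) has a solution. It satisfies $u=-(\frac{\beta}{2\pi}-2N)\ln|x|+O(1)$ at infinity.*

Thus $(8\pi(N+1),\infty)$ is exactly the set of $\beta$ for which (1.1) is solvable for all configurations. The next theorem describes the exceptional values. Boundedness and degree refer to the setting of Section 2.

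**Theorem 2.** *Fix any points and weights, and an exceptional value $\beta_k$.*

*(a) At $\beta=\beta_k$, either the solution set is unbounded, hence infinite, or it is compact and its Leray–Schauder degree is at most $-1$.*

*(b) There is a sequence of solutions, with $\beta\to\beta_k$, that splits into $k$ bubbles escaping to infinity.*

**Method.** We adapt the local uniqueness scheme that Cheng, Li and Zhang [CLZ] use for a Chern–Simons system on a torus, which builds on [LY, BJLY]. One first shows that the bubbles share the mass equally. One then controls the linearized equation by Pohozaev identities on circles around the bubbles. These identities produce the Hessian of an explicit function of the bubble positions.

In [CLZ] that Hessian is assumed to be non-degenerate. Here it always has a two-dimensional kernel, given by the size and angle of the polygon. So we obtain uniqueness only up to these two parameters, and the blow-up solutions become critical points of a function on a half-cylinder.

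We never compute the leading term of this function at $\beta_k$. A planar argument shows that the escaping solutions have total degree at least $0$. The full degree near $\beta_k$ is $-1$, so some solutions do not escape. Counting the degree of blow-up solutions is an idea of Chen and Lin [CL].

Section 3 reproves the compactness and degree results of [CKL] in the form we need, allowing real weights. The new part of the argument is in Sections 4–6.

## 2. Setting

Put

$$
a=\frac{\beta}{2\pi},\quad f(u)=e^u(1-e^u),\quad F(u)=e^u-\tfrac12e^{2u},\quad
\rho=(1+|x|^2)^{-2},\quad P=2\sum_j\alpha_j\ln|x-p_j| .
$$

We always assume $a>4(N+1)$. The exceptional values are $a_k=4Nk/(k-1)$. We identify $\mathbb R^2$ with $\mathbb C$.

Let $H$ be the Hilbert space with norm $\|v\|^2=\int(|\nabla v|^2+\rho v^2)$. By stereographic projection it is $H^1(S^2)$. Hence $C_c^\infty(\mathbb R^2)$ is dense in $H$, the embeddings $H\subset L^p(\rho\,dx)$, $p<\infty$, are compact, and the Moser–Trudinger inequality $\int\rho e^{|v|}\le Ce^{C\|v\|^2}$ holds.

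Set $u^0=P-\frac a2\ln(1+|x|^2)$, so that $e^{u^0}\le C\rho$. On the affine space $\mathcal A_a=u^0+H$ define

$$
J_a(u^0+v)=\int\Big(\tfrac12|\nabla v|^2+2a\rho v-F(u^0+v)\Big).
$$

We identify $\mathcal A_a$ with $H$ through $v=u-u^0$. Then $J_a$ is smooth in $(a,v)$. Its gradient is the identity minus a map that is continuous and compact jointly in $v$ and the data $(a,p_j,\alpha_j)$, where we allow $\alpha_j\ge0$.

A *solution* will mean a critical point of $J_a$. For a solution, elliptic regularity gives $v\in C^1(S^2)$, and testing with a constant gives $\int f(u)=2\pi a$. So $u$ solves (1.1) with the asymptotics in Theorem 1. The maximum principle gives $u<0$.

We use four known results.

**(F1)** [BM, Theorem 3]. Let $-\Delta\tilde u_n=V_ne^{\tilde u_n}$ on domains exhausting a domain $D$, with $0\le V_n\le1$ and $\int e^{\tilde u_n}\le C$. Suppose $\tilde u_n\to+\infty$ along points converging in $D$. Then, along a subsequence, there is a finite nonempty set $\{y_i\}\subset D$ such that $\tilde u_n\to-\infty$ locally uniformly off this set, and $\frac1{2\pi}V_ne^{\tilde u_n}\rightharpoonup\sum m_i\delta_{y_i}$ with $m_i\ge2$.

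**(F2)** [ChLi]. If $\Delta U+e^U=0$ in $\mathbb R^2$ and $e^U\in L^1$, then $\int e^U=8\pi$.

**(F3)** [SY, CHMY, CFL]; see also [CK]. Every solution $U\le0$ of $\Delta U+f(U)=0$ in $\mathbb R^2$ with $e^U\in L^1$ is radial and strictly decreasing about some point. The map $\max U\mapsto m=\frac1{2\pi}\int f(U)$ is an increasing bijection from $(-\infty,0)$ onto $(4,\infty)$.

**(F4)** [IMV]. Let $S^1$ act continuously by linear isometries on a Hilbert space. Consider an equivariant compact perturbation of the identity with no zero on the boundary of a ball centred at $0$. Its degree on that ball equals the degree of its restriction to the fixed subspace.

Write $U_m$ for the solution in (F3) with mass $m$ and centre $0$. Integrating the radial equation gives

$$
U_m=-m\ln|x|+c_m+O(|x|^{-2}),\qquad \nabla U_m=-m\frac{x}{|x|^2}+O(|x|^{-3}), \tag{2.1}
$$

locally uniformly in $m>4$. Both $c_m$ and $U_m+\frac m2\ln(1+|x|^2)\in H$ depend continuously on $m$.

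The following lemma is essentially known [CFL]. We include a proof because the parity of the index matters.

**Lemma 2.1.** *The form $Q_m(\phi)=\int(|\nabla\phi|^2-f'(U_m)\phi^2)$ on $H$ has Morse index one and kernel $\operatorname{span}\{\partial_1U_m,\partial_2U_m\}$. On radial functions it is non-degenerate and has index one.*

*Proof.* Write $U=U_m$ and decompose into angular Fourier modes. In mode one, $-U'>0$ is a zero eigenfunction, so it is the simple first eigenfunction. Higher modes are therefore strictly positive. Also $Q_m(U'(|x|))=-\int |x|^{-2}U'^2<0$, so there is a negative radial direction.

It remains to show that the second radial eigenvalue is positive. Let $m(r)=-rU'(r)$, which increases from $0$ to $m$. Let $g(r)=f'(U)/f(U)=(1-2e^U)/(1-e^U)$, which increases strictly to $1$. Choose $r_0$ with $m(r_0)g(r_0)=2$. The function $Y=rU'+m(r_0)\in H$ has the sign of $r_0-r$. So does

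$$
-\Delta Y-f'(U)Y=f(U)\,\big(2-m(r_0)g(r)\big).
$$

Thus $|Y|$ is a positive strict supersolution on each component of $S^2\setminus\{r=r_0\}$, and it vanishes on the circle. Testing against the first Dirichlet eigenfunction of each component shows that its eigenvalue is positive. Hence $Q_m$ is positive definite on the radial functions vanishing at $r_0$. These have codimension one among radial functions. ∎

## 3. Blow-up analysis and the degree at non-exceptional values

In this section constants are uniform when the data range over a compact set. For a solution $u$ let $\mu=\frac1{2\pi}f(u)\,dx$, a positive measure of mass $a$. By Liouville's theorem,

$$
\nabla u(x)=\nabla P(x)-\int\frac{x-y}{|x-y|^2}\,d\mu(y). \tag{3.1}
$$

Since $\mu$ has bounded density, $u-P$ is uniformly Lipschitz.

We also have $\int e^u\le C$. To see this, test the equation with $g=\min\{1,(u+2)_+\}$, which gives $\int|\nabla g|^2\le2\pi a$. The set $\{-2<u<-1\}$ has bounded area, so $\|g\|_2\le C\|\nabla g\|_1\le C$. Thus $\{u\ge-1\}$ has bounded area, and elsewhere $e^u\le Cf(u)$.

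Multiply (3.1) by $f(u)X$ and symmetrize. This gives the Pohozaev identity

$$
\frac1{2\pi}\int F(u)\operatorname{div}X=\frac12\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu\,d\mu-\int X\cdot\nabla P\,d\mu \tag{3.2}
$$

for Lipschitz vector fields $X$. For $X=x$ it reads

$$
\int e^{2u}=\pi a(a-4N-4)-2\pi\int(x\cdot\nabla P-2N)\,d\mu, \tag{3.3}
$$

where $|x\cdot\nabla P-2N|\le C\sum_j|x-p_j|^{-1}$.

**Estimates on annuli.** Given a centre $b$, let $h(r)$ be the mean of $u+2\ln r$ over $\partial B_r(b)$. Then

$$
rh'(r)=2+2\sum_{p_j\in B_r(b)}\alpha_j-\mu(B_r(b)). \tag{3.4}
$$

Suppose $|x-b|^2e^u\le C$ on a vortex-free annulus $r_1/2\le|x-b|\le2r_2$. By (3.1), $|\nabla u|\le C/r$ for $r=|x-b|\in[r_1,r_2]$. So $r^2e^u$ is comparable to $e^{h(r)}$ there. Consequently, for $\gamma>0$,

$$
r^2e^u\le\begin{cases}Ce^{h(r_1)}(r_1/r)^\gamma&\text{if }rh'\le-\gamma\text{ on }(r_1,r_2),\\[2pt]
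Ce^{h(r_2)}(r/r_2)^\gamma&\text{if }rh'\ge\gamma\text{ on }(r_1,r_2).\end{cases} \tag{3.5}
$$

Now let $u_n$ be solutions whose data converge to $(a,p_j,\alpha_j)$, with $a>4(N+1)$. We pass to subsequences freely.

**Lemma 3.1.** *Let $r_n\to\infty$ and $\tilde u_n(y)=u_n(b_n+r_ny)+2\ln r_n$.*

*(i) Suppose $b_n=0$ and (F1) applies in $D=\mathbb R^2\setminus\{0\}$. Write the vague limit on $\mathbb R^2$ of the rescaled measures $\mu_n$ as $M\delta_0+\sum m_i\delta_{y_i}$, and put $S=\sum m_i$. Then*

$$
\frac{2N-M}{y_i}=\sum_{l\ne i}\frac{m_l}{y_i-y_l}. \tag{3.6}
$$

*Moreover $M\le2N$ and $S\ge2(2N-M)+2$. In particular $M+S\ge 2N+2$.*

*(ii) Suppose $r_n=o(|b_n|)$ and (F1) applies in $D=\mathbb R^2$. Then there is exactly one point $y_i$.*

*Proof.* In the rescaled form of (3.2), take $X$ constant near $y_i$ and supported in a small disc about $y_i$. The left side tends to zero. The kernel in the double integral is bounded, tends to zero at infinity, and is continuous at every pair of atoms. Passing to the limit and conjugating gives (3.6).

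Multiplying (3.6) by $m_iy_i$ and summing gives

$$
(2N-M)S=\sum_{i<l}m_im_l=\tfrac12\Big(S^2-\sum m_i^2\Big).
$$

Since $m_i\ge2$, the inequalities follow. In case (ii) the term containing $P$ tends to zero, and the same argument gives $\sum_{i<l}m_im_l=0$. ∎

For $q=(q_1,\dots,q_k)$ put $\rho_q=\sum_i\rho(\cdot-q_i)$.

**Proposition 3.2.** *Assume that $N>0$ or that the $u_n$ are radial. Along a subsequence, either $u_n-u_n^0$ converges in $H$, or all of the following hold.*

1. *The $u_n$ are not radial, and $a=a_k$ is exceptional.*
2. *There are $R_n\to\infty$ and points $q_n=(q_{1,n},\dots,q_{k,n})$ such that $q_n/R_n$ converges to a regular $k$-gon centred at $0$.*
3. *$u_n(q_{i,n}+\cdot)\to U_{a/k}$ in $C^2_{\rm loc}$, and $e^{u_n}\le C\rho_{q_n}$ on $\mathbb R^2$.*

*Proof.* By the Lipschitz bound and $u_n<0$, either $u_n-P_n$ converges locally uniformly, or $u_n\to-\infty$ locally uniformly.

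*Step 1: the first case is compact.* The limit $u$ has $e^u\in L^1$. Its mass exceeds $2N+2$. Otherwise $h$ would be eventually nondecreasing by (3.4), and Jensen's inequality would give $\int e^u=\infty$. So $\mu_n(B_L)\ge2N_n+2+\gamma$ for some large $L$ and some $\gamma>0$.

If $|x_n|^2e^{u_n(x_n)}\to\infty$, then $|x_n|\to\infty$, and this mass bound contradicts $M\le2N$ in Lemma 3.1(i). So $|x|^2e^{u_n}\le C$. Now (3.5) gives $a_n-\mu_n(B_r)\le Cr^{-\gamma}$. Integrating (3.4) shows that $u_n-u_n^0$ is bounded in $L^\infty$. By the equation it is bounded in $H$, and hence precompact.

*Step 2: all the mass lies at one scale.* From now on $u_n\to-\infty$ locally uniformly. By (3.3), $\int e^{2u_n}$ has a positive limit. Hence $\max u_n\ge-C$. Let $x_n$ be a maximum point and put $R_n=|x_n|\to\infty$.

Apply Lemma 3.1(i) at scale $R_n$, obtaining $y_1,\dots,y_k$ with $y_1=\lim x_n/R_n$. This set is finite, so the $u_n$ are not radial. Thus $N>0$.

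Fix $d>0$ so that the discs $B_{4d}(0)$ and $B_{4d}(y_i)$ are disjoint and lie in $B_{1/(4d)}$. Let $K$ be $\overline B_{1/d}$ with $B_d(0)$ and the discs $B_{d/2}(y_i)$ removed. By (3.1), there are $\varepsilon_n\to0$ with

$$
u_n+2\ln R_n=\ln\varepsilon_n+O(1)\quad\text{on }R_nK. \tag{3.7}
$$

The function $|x|^2e^{u_n}$ is bounded on $\{|x|\le2dR_n\}\cup\{|x|\ge R_n/(2d)\}$. Otherwise Lemma 3.1(i) would apply at a second scale, whose ratio to $R_n$ tends to $0$ or $\infty$. The mass $M+S\ge2N+2$ of the smaller scale would then lie in the atom at $0$ of the larger scale. This is impossible, since that atom has mass at most $2N$.

For a large fixed $L$ we have $rh'\ge1$ on $(L,dR_n)$. By (3.5), $M=0$. Hence $k\ge2$ and $S\ge4N+2$. Then $rh'\le-N$ for $r\ge R_n/d$, and (3.5) gives $S=a$.

*Step 3: each atom is a single bubble.* Let $q_{i,n}$ maximize $u_n$ on $\overline B_{3dR_n}(R_ny_i)$, and put $\lambda_{i,n}=e^{-u_n(q_{i,n})/2}$. Then $q_{i,n}/R_n\to y_i$ and $1\le\lambda_{i,n}=o(R_n)$.

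We claim that $|x-q_{i,n}|^2e^{u_n}\le C$ on $B_{2dR_n}(q_{i,n})$. If this fails at points $x_n'$, then $r_n=|x_n'-q_{i,n}|\to\infty$ and $r_n=o(R_n)$. Rescale about $q_{i,n}$ by $r_n$. There is blow-up on the unit circle and, by maximality, at the origin. This contradicts Lemma 3.1(ii).

The functions $u_n(q_{i,n}+\lambda_{i,n}y)+2\ln\lambda_{i,n}$ are nonpositive on expanding discs, vanish at $0$, and have bounded Laplacian. So they converge in $C^2_{\rm loc}$. If $\lambda_{i,n}\to\infty$, the limit has mass $m_i'=4$ by (F2). If $\lambda_{i,n}$ is bounded, (F3) gives $u_n(q_{i,n}+\cdot)\to U_{m_i'}$ with $m_i'>4$.

In both cases, with centre $q_{i,n}$ and $L$ large, we have $h(L\lambda_{i,n})=O(1)$ and $rh'\le-1$ on $(L\lambda_{i,n},dR_n)$. Put $m_{i,n}=\mu_n(B_{dR_n}(q_{i,n}))$. On that interval, (3.5) gives

$$
0\le m_{i,n}-\mu_n(B_r(q_{i,n}))\le C\lambda_{i,n}/r .
$$

Thus $m_i=m_i'$. Integrating (3.4) and using (3.7), we get

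$$
(m_{i,n}-2)\ln(R_n/\lambda_{i,n})=-\ln\varepsilon_n+O(1)\qquad\text{for every }i. \tag{3.8}
$$

*Step 4: equal masses and the polygon.* Since $\lambda_{1,n}$ is bounded, (3.8) equals $(m_1-2+o(1))\ln R_n$ with $m_1>4$. If some $\lambda_{i,n}\to\infty$, it would be at most $(2+o(1))\ln R_n$. So all $\lambda_{i,n}$ are bounded, and all $m_i$ equal $m=a/k>4$.

The identity $2NS=\sum_{i<l}m_im_l$ now gives $m=4N/(k-1)$. Thus $a=a_k$ and $k<N+1$.

Let $\Pi(y)=\prod(y-y_i)$. By (3.6), $y\Pi''-(k-1)\Pi'$ vanishes at all $k$ points $y_i$. Its degree is less than $k$, so it vanishes identically. Hence $\Pi=y^k-\text{const}$.

*Step 5: the pointwise bound.* Since $m>4$, we can use (3.5) with $\gamma=2$ around $q_{i,n}$. This gives $e^{u_n}\le C\rho(\cdot-q_{i,n})$ on $B_{dR_n}(q_{i,n})$, and so $\varepsilon_n\le CR_n^{-2}$.

With centre $0$, we have $rh'\ge2$ on $(L,dR_n)$ and $rh'\le-2$ on $(R_n/d,\infty)$. By (3.5), (3.7) and the Lipschitz bound on $B_L$, we get $e^{u_n}\le C(R_n+|x|)^{-4}$ outside the discs $B_{dR_n}(q_{i,n})$. ∎

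**Proposition 3.3.** *If $N>0$ and $a>4(N+1)$ is not exceptional, the solution set is compact and $\nabla J_a$ has degree $-1$ on large balls.*

*Proof.* By Proposition 3.2, solutions stay bounded while the $p_j$ are moved to $0$. By (F4), we may then restrict to radial functions. By Proposition 3.2 again, radial solutions stay bounded while the weights are decreased to $0$. At the end the only radial solution is $U_a$. By Lemma 2.1, its local degree in the radial class is $-1$. ∎

## 4. Local uniqueness of blow-up solutions

Fix the vortex data and an exceptional value $a_*=a_k$. Let $I\subset(4(N+1),\infty)$ be a compact interval that contains $a_*$ in its interior and no other exceptional value. For $a\in I$ put $m=a/k$. Then $m>4$, because $k<N+1$.

Let $\omega=e^{2\pi\sqrt{-1}/k}$. We parametrize configurations near regular polygons by

$$
q_i=e^{z+s_i}\omega^i,\qquad z=t+\sqrt{-1}\,\theta,\quad\theta\in\mathbb R/2\pi\mathbb Z,\qquad s\in\mathbb C^k,\quad\sum s_i=0 .
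$$

Put $R=e^t$ and $\mathcal C=\{t>T,\ |s|<\delta\}$, with $T$ large and $\delta$ small. Cyclic relabelling acts freely on $\mathcal C$. It adds $2\pi/k$ to $\theta$ and permutes the $s_i$.

In this section, $o(1)$ refers to the limit $t\to\infty$, $s\to0$, uniformly in $\theta$ and $a\in I$.

### 4.1. Reduction to the positions of the bubbles

Define $W_q\in\mathcal A_a$ by

$$
W_q=P+\sum_iU_m(\cdot-q_i)+\big((k-1)m-2N\big)t+m\ln k-(k-1)c_m .
$$

Fix $d>0$ so that the discs $B_{4dR}(0)$ and $B_{4dR}(q_i)$ are disjoint. At $s=0$ we have $\prod_{l\ne i}|q_i-q_l|=kR^{k-1}$. So (2.1) gives $W_q=U_m(\cdot-q_i)+O(1)$ on $B_{dR}(q_i)$, with error $o(1)$ on discs of fixed radius. Outside these $k$ discs,

$$
W_q\le-m\ln R-(a-2N)\ln(1+|x|/R)+C .
$$

Therefore

$$
e^{W_q}\le C\rho_q,\qquad W_q(q_i+\cdot)-U_m=o(1)\ \text{ locally uniformly}. \tag{4.1}
$$

We use the norm $\|\phi\|_q^2=\int(|\nabla\phi|^2+\rho_q\phi^2)$ on $H$. Applying Moser–Trudinger to each translate $\phi(q_i+\cdot)$ gives

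$$
\int\rho_qe^{p|\phi|}\le C_p\qquad\text{if }\|\phi\|_q\le1,\quad p<\infty, \tag{4.2}
$$

with $C_p$ independent of $q$.

Fix a nonzero, radial, nonincreasing $\kappa\in C_c^\infty(B_1)$. Then $\kappa*U_m$ has a critical point at $0$, with negative definite Hessian $-\int\nabla\kappa\otimes\nabla U_m$. Set

$$
M_q=\{u\in\mathcal A_a:\nabla(\kappa*u)(q_i)=0\ \forall i\},\qquad
H_q=\{\phi\in H:\nabla(\kappa*\phi)(q_i)=0\ \forall i\}.
$$

**Lemma 4.1.** *There is $\varepsilon_0>0$ such that the following hold for $\delta$ small, $T$ large and $(q,a)\in\mathcal C\times I$.*

*(a) $J_a|_{M_q}$ has exactly one critical point $u_q$ with $\|u_q-W_q\|_q<\varepsilon_0$. It depends smoothly on $(q,a)$, and $\|u_q-W_q\|_q=o(1)$. On $(H_q,\|\cdot\|_q)$, the form $J_a''(u_q)$ has index $k$ and a uniformly bounded inverse.*

*(b) $u_q$ is a solution if and only if $q$ is a critical point of $E_a(q):=J_a(u_q)$.*

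*(c) The set $\mathcal O_a=\bigcup_{q\in\mathcal C}\{u\in M_q:\|u-W_q\|_q<\varepsilon_0\}$ is open. Each $u\in\mathcal O_a$ determines $q$ up to cyclic relabelling, and $q$ depends smoothly on $u$.*

*Proof.* (a) Let $\Lambda_1\le\Lambda_2\le\cdots$ be the eigenvalues of $Q=J_a''(W_q)$ on $H_q$, relative to $\int\rho_q\phi^2$. We claim that $\Lambda_k\le-c$ and $\Lambda_{k+1}\ge c$ for some $c>0$. It suffices to check this along sequences with $t\to\infty$, $s\to0$ and $m\to\bar m$.

The space $H^0=\{\phi\in H:\nabla(\kappa*\phi)(0)=0\}$ is a complement of $\ker Q_{\bar m}$. By Lemma 2.1, $Q_{\bar m}|_{H^0}$ has one negative eigenvalue, with eigenfunction $\chi$, and all its other eigenvalues are positive. Approximate $\chi$ in $C_c^\infty\cap H^0$ and translate the approximation to the $k$ points $q_i$. This gives $\Lambda_k\le-c$.

Next let $\phi\in H_q$ satisfy

$$
\int\rho_q\phi^2=1,\qquad Q(\phi)\le C,\qquad \int(\rho\chi)(x-q_i)\,\phi(x)\,dx=0\quad\text{for all }i .
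$$

Then $\|\phi\|_q\le C$, so along a subsequence $\phi(q_i+\cdot)\rightharpoonup\phi_i\in H^0$, with $\int\rho\chi\phi_i=0$. By (4.1), (4.2) and compactness of the embedding,

$$
\sum_i\int\rho\phi_i^2=1,\qquad \int f'(W_q)\phi^2\to\sum_i\int f'(U_{\bar m})\phi_i^2 .
$$

Lower semicontinuity of the Dirichlet integral on large disjoint discs gives $\liminf Q(\phi)\ge\sum Q_{\bar m}(\phi_i)\ge c$. The claim follows from the min-max principle.

Since $Q(\phi)+C\int\rho_q\phi^2$ is comparable to $\|\phi\|_q^2$, the form $Q$ is uniformly invertible on $H_q$ and has index $k$. We also have three further estimates.

- By (4.1), $J_a'(W_q)\psi=\int\big(\sum_if(U_m(\cdot-q_i))-f(W_q)\big)\psi=o(1)\|\psi\|_q$.
- By (4.1), $W_q$ is at distance $o(1)$ from $M_q$.
- By (4.1) and (4.2), $J_a'''$ is uniformly bounded on $\{\|u-W_q\|_q\le1\}$.

The contraction principle now gives existence and uniqueness of $u_q$, together with the stated estimates and index. With multipliers $b_i\in\mathbb R^2$, it satisfies

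$$
-\Delta(u_q-P)-f(u_q)=\sum_ib_i\cdot\nabla\kappa(\cdot-q_i). \tag{4.3}
$$

In particular $u_q$ is smooth away from the vortices. The implicit function theorem, applied to (4.3) and the constraints, gives smooth dependence on $(q,a)$.

(b) Differentiating the constraints and using (4.3) gives

$$
dE_a[\dot q]=\sum_ib_i\cdot D^2(\kappa*u_q)(q_i)\,\dot q_i .
$$

The matrices here are negative definite. So $dE_a=0$ exactly when all $b_i=0$.

(c) Suppose that $q$ is not determined by $u$, for a sequence of choices $\varepsilon_0,\delta,1/T\to0$. Let $q,q'$ be two configurations for the same $u$. By (4.1) and (4.2), $e^u-\sum_ie^{U_m(\cdot-q_i)}\to0$ in $L^1$, and the same holds for $q'$. So after a permutation, $q_i-q_i'\to0$.

The function $\kappa*u$ is strictly concave on a disc of fixed radius about $q_i$, and both $q_i$ and $q_i'$ are critical points. Hence $q_i=q_i'$. The permutation is cyclic, since both configurations are labelled counterclockwise. This is a contradiction.

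Openness and smoothness follow from the implicit function theorem applied to $\nabla(\kappa*u)(q_i)=0$. ∎

### 4.2. The Pohozaev identity and its linearization

Define

$$
\Gamma_a(q)=2\pi m\Big(m\sum_{i<l}\ln|q_i-q_l|-2N\sum_i\ln|q_i|\Big).
$$

**Lemma 4.2.** *In the coordinates $(z,s)$, the first and second derivatives of $E_a-\Gamma_a$ are $o(1)$.*

*Proof.* Let $q(\tau)$ be a unit-speed straight line in these coordinates, with $q(0)=q$. Then $\dot q_i,\ddot q_i=O(R)$. Put $u=u_q$ and $\xi=\partial_\tau u_{q(\tau)}|_{\tau=0}$. Choose $\eta\in C_c^\infty(B_{2d})$ with $\eta=1$ on $B_d$, and set

$$
X_\tau(x)=\sum_i\eta\Big(\frac{x-q_i}{R}\Big)\dot q_i(\tau),\qquad X=X_0,\qquad
\mathcal B=DX+DX^{T}-(\operatorname{div}X)\,\mathrm{Id}.
$$

The cutoffs are frozen at $\tau=0$. The matrices $DX$ and $D\dot X$ are bounded, and are supported in the annuli $dR\le|x-q_i|\le2dR$.

*Two identities.* Differentiating the constraints shows that

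$$
\tilde\xi:=\xi+X\cdot\nabla u\in H_q .
$$

Hence $J_a'(u)\xi=-J_a'(u)[X\cdot\nabla u]$. The same holds for small $\tau$. Integrating by parts gives

$$
\frac{d}{d\tau}E_a(q(\tau))=\mathcal P(u_{q(\tau)};X_\tau),\qquad
\mathcal P(u;X):=\int\Big[\big(\tfrac12|\nabla u|^2-F(u)\big)\operatorname{div}X-DX\nabla u\cdot\nabla u\Big]. \tag{4.4}
$$

Differentiating at $\tau=0$ gives the linearized identity

$$
\frac{d^2}{d\tau^2}E_a(q(\tau))\Big|_{\tau=0}=\mathcal P(u;\dot X)-\int\big(\mathcal B\nabla u\cdot\nabla\xi+f(u)\,\xi\operatorname{div}X\big). \tag{4.5}
$$

*The limit of $u$.* It suffices to argue along a sequence with $t\to\infty$ and $s\to0$, on which $a$, $\theta$ and the direction of the line converge. Then the curves $q(\tau)/R$ converge smoothly to a curve $\zeta(\tau)$. Using the limiting value of $m$, put

$$
G_\tau(y)=2N\ln|y|-m\sum_i\ln|y-\zeta_i(\tau)|,\qquad G=G_0,\qquad \zeta_i=\zeta_i(0).
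$$

Let $X^\infty_\tau(y)=\sum_i\eta(y-\zeta_i)\dot\zeta_i(\tau)$, and let $\mathcal B^\infty$ be the matrix corresponding to $X^\infty=X_0^\infty$.

For $g\in\{F,f,f'\}$ we have $|g(u)|\le C\rho_qe^{2|u-W_q|}$. If $K$ is compact and avoids the $\zeta_i$, then $\rho_q\le CR^{-4}$ on $RK$. So (4.2) and Hölder's inequality give

$$
R\|g(u)\|_{L^2(RK)}+\|g(u)\|_{L^1(RK)}\to0,\qquad \int_{RK}|g(u)\psi|=o(1)\|\psi\|_q . \tag{4.6}
$$

By Lemma 4.1(a) and (2.1), $\nabla[u(R\,\cdot)]\to\nabla G$ in $L^2_{\rm loc}$ away from $0$ and the $\zeta_i$. By (4.6), $\Delta[u(R\,\cdot)]\to0$ in $L^2_{\rm loc}$ there. Interior estimates then give

$$
\nabla[u(R\,\cdot)]\to\nabla G\quad\text{in }H^1_{\rm loc}(\mathbb R^2\setminus\{0,\zeta_1,\dots,\zeta_k\}). \tag{4.7}
$$

*The limit of $\xi$.* Differentiate (4.3) in $\tau$, and add $X\cdot\nabla$ applied to (4.3). The terms containing $D^2\kappa$ cancel. Now use

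$$
\Delta(X\cdot\nabla u)-X\cdot\nabla\Delta u=\operatorname{div}(\mathcal B\nabla u)+(\operatorname{div}X)\Delta u,
$$

together with $\Delta u=-f(u)$ on the support of $DX$. We obtain

$$
J_a''(u)[\tilde\xi,\psi]=\int\big(\mathcal B\nabla u\cdot\nabla\psi+f(u)\,\psi\operatorname{div}X\big)\qquad\text{for all }\psi\in H_q. \tag{4.8}
$$

The right side is $O(\|\psi\|_q)$, by (4.6) and (4.7). So Lemma 4.1(a) gives $\|\tilde\xi\|_q\le C$.

Along a subsequence, $\nabla[\tilde\xi(R\,\cdot)]\rightharpoonup\nabla\tilde\xi_\infty$ in $L^2(\mathbb R^2)$. Test (4.8) with $\psi_0(x/R)$, where $\psi_0\in C_c^\infty(\mathbb R^2\setminus\{\zeta_i\})$, and use (4.6). This gives

$$
\Delta\tilde\xi_\infty=\operatorname{div}(\mathcal B^\infty\nabla G)\quad\text{away from the }\zeta_i .
$$

The function $\dot G+X^\infty\cdot\nabla G$ solves the same equation. It has finite Dirichlet integral, because the poles at the $\zeta_i$ cancel and $\nabla\dot G=O(|y|^{-2})$ at infinity.

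The difference of the two functions is harmonic off a finite set and has finite Dirichlet integral, so it is constant. By (4.7), we conclude that

$$
\nabla[\xi(R\,\cdot)]\rightharpoonup\nabla\dot G\quad\text{in }L^2_{\rm loc}(\mathbb R^2\setminus\{0,\zeta_1,\dots,\zeta_k\}). \tag{4.9}
$$

Also $\int f(u)\xi\operatorname{div}X\to0$. This follows from (4.6) on writing $\xi=\tilde\xi-X\cdot\nabla u$.

*Conclusion.* Let $\mathcal P_0$ be $\mathcal P$ without the term $F$. By (4.6), (4.7) and (4.9), the quantities (4.4) and (4.5) at $\tau=0$ converge to the value and the derivative at $0$ of

$$
\tau\mapsto\mathcal P_0(G_\tau;X_\tau^\infty).
$$

The tensor $\frac12|\nabla G|^2\mathrm{Id}-\nabla G\otimes\nabla G$ is divergence-free away from the poles. Near $\zeta_i$ write $G=-m\ln|y-\zeta_i|+G^{(i)}$, with $G^{(i)}$ harmonic. The outward flux of this tensor through a small circle about $\zeta_i$ is $2\pi m\nabla G^{(i)}(\zeta_i)$. Hence, for small $\tau$,

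$$
\mathcal P_0(G_\tau;X^\infty_\tau)=-2\pi m\sum_i\dot\zeta_i(\tau)\cdot\nabla G_\tau^{(i)}(\zeta_i(\tau))=\frac d{d\tau}\Gamma_a(\zeta(\tau)).
$$

Finally, $\Gamma_a(q(\tau))-\Gamma_a(q(\tau)/R)$ does not depend on $\tau$. So the first two derivatives of $\Gamma_a(q(\tau))$ have the same limits as those of $E_a(q(\tau))$. Polarization gives the full Hessian. ∎

### 4.3. Reduction to size and angle

In our coordinates,

$$
\Gamma_a=\pi m(k-1)(a-a_*)\,t+2\pi m^2\Phi(s),\qquad \Phi(s)=\sum_{i<l}\ln|e^{s_i}\omega^i-e^{s_l}\omega^l| .
$$

We have $\sum_{l\ne i}\omega^i/(\omega^i-\omega^l)=(k-1)/2$ and $(\omega^i-\omega^l)^2=-\omega^{i+l}|\omega^i-\omega^l|^2$. Since $\sum s_i=0$, Taylor expansion gives

$$
\Phi(s)=\Phi(0)+\frac12\operatorname{Re}\sum_{i<l}\frac{(s_i-s_l)^2}{|\omega^i-\omega^l|^2}+O(|s|^3).
$$

The quadratic form is positive definite in $\operatorname{Re}s$ and negative definite in $\operatorname{Im}s$. So it is non-degenerate of index $k-1$. This signature is also computed in [LZ].

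Decrease $\delta$ and then increase $T$. By Lemma 4.2 and the contraction principle, $E_a(z,\cdot)$ has exactly one critical point $s_a(z)$ in $|s|<\delta$. It is non-degenerate of index $k-1$, depends smoothly on $(a,z)$, and tends to $0$ as $t\to\infty$. Define

$$
u_{a,z}=u_{q(z,s_a(z))},\qquad e_a(z)=E_a(z,s_a(z)).
$$

By uniqueness, both are $2\pi/k$-periodic in $\theta$. We regard them as defined on the half-cylinder

$$
Z=(T,\infty)\times\big(\mathbb R/\tfrac{2\pi}k\mathbb Z\big).
$$

Lemma 4.2 gives, uniformly in $\theta$ and $a$,

$$
(\partial_te_a,\partial_\theta e_a)\to\big(\pi m(k-1)(a-a_*),\,0\big)\qquad\text{as }t\to\infty. \tag{4.10}
$$

**Proposition 4.3 (local uniqueness).**

*(a) The map $z\mapsto u_{a,z}$ is a bijection from the critical points of $e_a$ onto the solutions in $\mathcal O_a$.*

*(b) $\|u_{a,z}-u^0\|\to\infty$ as $t\to\infty$, uniformly in $\theta$ and $a\in I$.*

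*(c) Let $u_n$ be solutions with $a_n\in I$ and $\|u_n-u_n^0\|\to\infty$. Then for large $n$ we have $u_n=u_{a_n,z_n}$, and $t_n\to\infty$.*

*Proof.* Part (a) follows from Lemma 4.1 and the definition of $s_a$.

For (b), the integral of $e^{u_{a,z}}$ over $B_1(q_1)$ is bounded below. On a bounded subset of $H$, however, Moser–Trudinger shows that $\int_{|x|>L}e^u\to0$ uniformly as $L\to\infty$.

For (c), it suffices to find the representation along a subsequence of any given subsequence. Take the points $q=q_n$ from Proposition 3.2, labelled counterclockwise. Since $\kappa*U_m$ has a non-degenerate critical point at $0$, we can move them by $o(1)$ so that $u_n\in M_q$. Their coordinates satisfy $t\to\infty$ and $s\to0$.

Let $\phi=u_n-W_q\in H$, with $m=a_n/k$. Then

$$
-\Delta\phi=g:=f(u_n)-\sum_if(U_m(\cdot-q_i)).
$$

By Proposition 3.2, $|g|\le C\rho_q$ and $g(q_i+\cdot)\to0$ locally uniformly. Hence $\int g^2/\rho_q\to0$, and testing with $\phi$ gives $\|\nabla\phi\|_2^2=o(1)\|\phi\|_q$.

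Also $\phi(q_i+\cdot)\to0$ locally uniformly, by (4.1). The Poincaré inequality on $S^2$ therefore gives $\|\phi\|_q\le C\|\nabla\phi\|_2+o(1)$. Thus $\|\phi\|_q\to0$. So $u_n\in\mathcal O_{a_n}$, and (a) applies. ∎

For a function $e$ with no critical point on the circle $\{t=t_0\}\subset Z$, let $w(e,t_0)$ be the winding number of $(\partial_te,\partial_\theta e)$ along that circle, with $\theta$ increasing.

**Proposition 4.4.** *Let $a\in I\setminus\{a_*\}$, and suppose $\nabla e_a\ne0$ on $\{t=t_0\}$. The solutions $u_{a,z}$ with $t>t_0$ form a compact set, isolated from all other solutions. Its Leray–Schauder degree is $w(e_a,t_0)$.*

*Proof.* Compactness follows from (4.10). Isolation follows from Lemma 4.1(c), which also gives a smooth map $\mathbf z:\mathcal O_a\to Z$. Choose a bounded open neighbourhood $\mathcal U$ of this compact set, with closure in $\mathbf z^{-1}\{t>t_0\}$, on which $D\mathbf z$ is bounded.

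Choose $g\in C_c^\infty(\{t>t_0\})$, small in $C^1$, such that $e_a+g$ is a Morse function on $\{t>t_0\}$. Put $\tilde J=J_a+g\circ\mathbf z$.

The differential $D\mathbf z$ vanishes on $H_q$. So $\nabla(g\circ\mathbf z)$ is a combination, with small coefficients, of the Riesz representatives of the functions $\partial_1\kappa(\cdot-q_i)$ and $\partial_2\kappa(\cdot-q_i)$. It is therefore a small compact map. Hence $\nabla\tilde J$ and $\nabla J_a$ have the same degree on $\mathcal U$.

The added term depends only on $z$, so it affects neither reduction. The critical points of $\tilde J$ with $t>t_0$ are thus the functions $u_{a,z}$ with $\nabla(e_a+g)(z)=0$. They lie in $\mathcal U$ when $g$ is small.

At such a point, differentiate the identity $\tilde J'(u_q)|_{H_q}=0$ in $q$. This shows that $H_q$ and the complementary tangent space of $\{u_q\}$ are orthogonal for $\tilde J''$. In the same way, the $s$-directions split from the tangent space of the graph of $s_a$. So the critical point is non-degenerate, with Morse index

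$$
k+(k-1)+\operatorname{ind}(e_a+g,z).
$$

The degree is therefore $-\sum_z(-1)^{\operatorname{ind}(e_a+g,z)}$.

For large $t_1$ the sum $\sum_z(-1)^{\operatorname{ind}(e_a+g,z)}$ equals $w(e_a,t_1)-w(e_a,t_0)$. By (4.10), $w(e_a,t_1)=0$. ∎

## 5. A planar index inequality

An isolated critical point of a smooth function of two variables has gradient index at most one. We need a version of this classical fact at the end of a cylinder.

**Lemma 5.1.** *Let $e$ be a smooth function without critical points on a half-cylinder $\{t>T'\}$. Suppose $\partial_\theta e\to0$ uniformly as $t\to\infty$. Let $w=w(e,t_0)$, which does not depend on $t_0$. Then either $w\ge1$, or $w=0$ and $e$ has a closed level curve going around the cylinder.*

*Proof.* Along a smooth simple closed curve going around a flat cylinder, the tangent has total rotation zero. This is the theorem of turning tangents, transported by the exponential map.

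Suppose $e$ has a closed level curve. It cannot bound a disc, since $e$ has no local extremum. So it goes around the cylinder. The gradient is normal to it, and hence $w=0$.

Now suppose there is no closed level curve. Let $I_t$ be the range of $e$ on the circle at height $t$. Any two of these compact intervals meet. Otherwise a value between them would have a nonempty compact level set between the two circles, and this set would contain a closed level curve.

So all the $I_t$ have a common point, which we may take to be $0$. Their lengths tend to zero, so $e\to0$ as $t\to\infty$.

By Sard's theorem, choose $t_0$ such that $\{e=0\}$ is transversal to $\{t=t_0\}$. Choose $c>0$ so small that $\partial_\theta e\ne0$ on $\{t=t_0,\ |e|\le c\}$. Let $\Omega$ be the component of $\{t\ge t_0,\ |e|\le c\}$ containing all points with large $t$.

Then $\Omega$ is a surface with corners and has compact boundary. Orient the boundary with $\Omega$ on the left. One boundary curve $\gamma$ goes around the cylinder in the direction of decreasing $\theta$.

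The curve $\gamma$ is not a level curve. It is not the whole circle $\{t=t_0\}$ either, because $\partial_\theta e$ vanishes somewhere on that circle. So it consists of level arcs, alternately in $\{e=c\}$ and $\{e=-c\}$, joined by arcs of the circle on which $e$ is strictly monotone. Let $j\ge1$ be the number of arcs in $\{e=c\}$.

Near each corner, $(t,e)$ are local coordinates and $\Omega$ is a quadrant. We can therefore round the corners while keeping $e$ monotone between consecutive level arcs.

Let $\mathbf n$ be the outer normal and $\mathbf t$ the tangent of the rounded curve. The frame $(\mathbf n,\mathbf t)$ is positively oriented. Write

$$
\nabla e=|\nabla e|(\cos\vartheta\,\mathbf n+\sin\vartheta\,\mathbf t)
$$

with $\vartheta$ continuous. Modulo $2\pi$, we have $\vartheta=0$ on the arcs where $e=c$, and $\vartheta=\pi$ on those where $e=-c$.

While $e$ decreases from $c$ to $-c$, we have $\sin\vartheta\le0$, so $\vartheta$ changes by $-\pi$. While $e$ increases back to $c$, we have $\sin\vartheta\ge0$, so $\vartheta$ again changes by $-\pi$.

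The frame has total rotation zero. So $\nabla e$ has winding number $-j$ along $\gamma$. Reversing the direction gives $w=j\ge1$. ∎

## 6. Proofs of the theorems

**Proof of Theorem 2(a).** Suppose the solution set at $a_*$ is bounded, possibly empty. It is then compact. Let $B\subset H$ be an open ball containing it.

By Proposition 4.3(b), choose $t_0>T+1$ such that $u_{a,z}-u^0\notin\overline B$ for all $a\in I$ and $t>t_0-1$. Then $e_{a_*}$ has no critical point in $\{t>t_0-1\}$. By (4.10) and Lemma 5.1,

$$
w:=w(e_{a_*},t_0)\ge0 .
$$

For $a$ near $a_*$, we have $\nabla e_a\neq0$ on $\{t=t_0\}$ and $w(e_a,t_0)=w$.

We claim that for $a$ near $a_*$, every solution either lies in $B$ or equals $u_{a,z}$ with $t>t_0$. Otherwise take a sequence of exceptions with $a_n\to a_*$. A bounded subsequence would accumulate at a solution for $a_*$ outside $B$. A subsequence with norm tending to infinity would contradict Proposition 4.3(c). This proves the claim.

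In particular no solution lies on $\partial B$, so $\deg(\nabla J_a,B,0)$ is constant for $a$ near $a_*$. Take such an $a\ne a_*$. Propositions 3.3 and 4.4 and additivity of the degree give

$$
-1=\deg(\nabla J_a,B,0)+w .
$$

Therefore

$$
\deg(\nabla J_{a_*},B,0)=-1-w\le-1 . \qquad ∎
$$

**Proof of Theorem 1.** At a non-exceptional value, Proposition 3.3 gives a solution. At an exceptional value, Theorem 2(a) says that the solution set is unbounded or has nonzero degree. In either case it is nonempty. ∎

**Proof of Theorem 2(b).** By Proposition 4.3(a), it suffices to find critical points of $e_a$ with $t$ arbitrarily large and $a$ arbitrarily close to $a_*$. Fix $t_0>T+1$. If $e_{a_*}$ has a critical point with $t>t_0-1$, we take that one. Otherwise apply Lemma 5.1 on $\{t>t_0-1\}$.

If $w\ge1$, Proposition 4.4 gives a critical point with $t>t_0$ for every $a\ne a_*$ close to $a_*$.

If $w=0$, let $\gamma$ be a closed level curve of $e_{a_*}$ going around the cylinder. Let $\Omega$ be its unbounded side. The gradient of $e_{a_*}$ points either into $\Omega$ along all of $\gamma$, or out of $\Omega$ along all of $\gamma$. The same holds for $e_a$ when $a$ is near $a_*$.

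In the first case take $a<a_*$. By (4.10), $e_a\to-\infty$ as $t\to\infty$, so $e_a$ has an interior maximum in $\Omega$. In the second case take $a>a_*$, which gives an interior minimum. ∎
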